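\documentclass[11pt, a4paper]{article}

\usepackage{a4wide}
\usepackage{amsthm,amsmath,amssymb,mathtools}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{claim}{Claim}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\title{The asymptotic cost of equating $k$ maximum degrees}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $f(k,n)$ be the least number of vertex deletions that always suffices to make $k$ vertices of an $n$-vertex graph attain the maximum degree. Liu and Zeng recently proved the conjecture of Caro and Yuster that $f(k,n)=O_k(\sqrt n)$. We show that $f(k,n)=(c_k+o(1))\sqrt n$ for a computable constant $c_k$, and that the same constant appears when the maximum degree is prescribed in place of the order. All earlier lower bounds grow linearly with $k$; we prove that $c_k=\Omega(k^2/\log k)$. Our constructions also show that $\Omega(k^3/\log k)$ deletions may be needed to obtain $k$ equal degrees of any value, and that some graphs on $\Omega(k^2/\log k)$ vertices have no induced subgraph with $k$ equal degrees. In both of these problems the best previous exponent was $3/2$.
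\end{abstract}

\section{Introduction}

The repetition number $rep(G)$ of a graph $G$ is the largest number of its vertices that share a degree. It is at least two unless $G$ has a single vertex, and it equals two for graphs of every larger order; see \cite{BS,CW} for some of its properties. Caro, Shapira and Yuster \cite{CSY} showed that it can always be raised by a bounded number of deletions. To be precise, there is a least integer $C(k)$ such that every graph on $n$ vertices has an induced subgraph $H$ on at least $n-C(k)$ vertices with $rep(H)\ge\min\{k,n-C(k)\}$. Their bounds are $\Omega(k\log k)\le C(k)\le(8k)^k$, and Liu and Zeng \cite{LZ3} proved that $C(3)=3$.

More deletions are needed if the repeated degree is to be the largest one. Call $X\subseteq V(G)$ \emph{good} if $G-X$ has at least $k$ vertices of degree $\Delta(G-X)$, or has fewer than $k$ vertices altogether. Let $f_k(G)$ be the least size of a good set, and put
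\[
f(k,n)=\max\{f_k(G):|G|\le n\},\qquad g(k,\Delta)=\max\{f_k(G):\Delta(G)\le\Delta\}.
\]
Caro and Yuster \cite{CY1} conjectured that $f(k,n)=O_k(\sqrt n)$ and proved this for $k\le3$. Caro, Lauri and Zarb \cite{CLZ} determined both functions for $k=2$, where they are asymptotic to $\sqrt{2n}$ and $\sqrt{2\Delta}$, and conjectured that $g(k,\Delta)=O_k(\sqrt\Delta)$. Gir\~ao and Popielarz \cite{GP} obtained $k$ equal degrees within $O_k(1)$ of the maximum after $O_k(\sqrt\Delta)$ deletions, and both conjectures were then settled by Liu and Zeng \cite{LZ}.

Two questions remain: whether these functions have an asymptotic formula for $k\ge3$, and how they depend on $k$. The known lower bounds \cite{CLZ,GP} come from disjoint unions of stars and have order $k\sqrt\Delta$. Our main result answers the first question and shows that stars are far from extremal.

\begin{theorem}\label{main}
For every $k\ge2$ there is a constant $c_k$ such that
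\[
f(k,n)=(c_k+o(1))\sqrt n\qquad\text{and}\qquad g(k,\Delta)=(c_k+o(1))\sqrt\Delta
\]
as $n$ and $\Delta$ tend to infinity. Moreover, $c_k\ge ck^2/\log k$ for an absolute constant $c>0$.
\end{theorem}

The proof expresses $c_k$ through an extremal problem about boundedly many vertices, from which it can be computed to any accuracy. The lower bound on $c_k$ combines two constructions, and each of them has a consequence of its own.

The first concerns the largest order $\rho(k)$ of a graph in which every induced subgraph has repetition number less than $k$. Caro and Yuster \cite{CY2} introduced this function as a relaxation of the problem of Erd\H os, Fajtlowicz and Staton on regular induced subgraphs. They proved that $\rho(k)=\Omega(k^{3/2}/\sqrt{\log k})$ and asked for a better polynomial bound.

\begin{theorem}\label{rho}
For all large $k$ we have $\rho(k)\ge k^2/(100\log k)$.
\end{theorem}

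For comparison, the graphs of Alon, Krivelevich and Sudakov \cite{AKS}, which only need to avoid \emph{regular} induced subgraphs of order at least $k$, have $\Omega(k^2/\sqrt{\log k})$ vertices.

The second consequence concerns $C(k)$. Since $C(k)>\rho(k)-k$, the result of \cite{CY2} gives $C(k)\ge k^{3/2-o(1)}$, the best lower bound we are aware of. We double the exponent.

\begin{theorem}\label{Ck}
We have $C(k)=\Omega(k^3/\log k)$.
\end{theorem}

\section{Proofs}

Throughout, $k\ge2$, logarithms are natural, $[n]=\{1,\dots,n\}$, and $R(k)$ is the diagonal Ramsey number. We write $d_S(v)$ for the number of neighbours of $v$ in a set $S$. A set of vertices is \emph{homogeneous} if it is a clique or an independent set. We establish the asymptotic formula first and then turn to the constructions.

We use the following case of a theorem from \cite{CSY}. If a sequence of vectors in $\{-1,0,1\}^d$ has sum $z\in[-r,r]^d$, where $r$ is a positive integer, then some subsequence of length at most $(r+2)(2d+1)^d$ also has sum $z$. It is applied as in \cite{CSY,GP,LZ}. Put $b=3(2k-1)^{k-1}$.

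\begin{lemma}\label{balance}
Let $Y$ be a homogeneous set of $k$ vertices whose degrees differ by at most $r$. Then these degrees can be made equal by deleting at most $br$ vertices outside $Y$.
\end{lemma}

\begin{proof}
We may assume that $r$ is a positive integer. Write $Y=\{y_1,\dots,y_k\}$ and assign to each $v\notin Y$ the vector $(1_{v\sim y_i}-1_{v\sim y_k})_{i<k}$. As $Y$ is homogeneous, the sum of these vectors is $(d(y_i)-d(y_k))_{i<k}$. Delete a set of at most $(r+2)(2k-1)^{k-1}\le br$ vertices whose vectors have the same sum.
\end{proof}

The next two lemmas show that a graph with large $f_k$ has few vertices of nearly maximum degree. The method, which is to delete a set leaving as few edges as possible, is due to Liu and Zeng \cite{LZ}. Lemma~\ref{mult} is theirs up to the constants. We include a shorter version of their proof, in which a maximal choice replaces the hypergraph Ramsey theorem.

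\begin{lemma}\label{mult}
There is a constant $m=m(k)$ with the following property. Let $f_k(G)>t+2k^2$, let $D$ be a set of $t$ vertices minimising $e(G-D)$, and put $S=V(G)\setminus D$. Then $d_S(v)\ge\Delta(G[S])$ for every $v\in D$, and $d_S$ takes each value at most $m$ times on $D$.
\end{lemma}

\begin{proof}
Exchanging $u\in S$ with $v\in D$ does not lower the number of edges, so
\begin{equation}\label{swap}
d_S(u)\le d_S(v)-1_{u\sim v}.
\end{equation}
This gives the first assertion. Let $m=R\big((2k)^{2k^2+1}\big)$ and suppose that some value $x$ is taken more than $m$ times. Then there is a homogeneous set $P\subseteq D$ of size $(2k)^{2k^2+1}$ on which $d_S=x$.

Suppose that $P$ is a clique, and let $Y$ consist of $k$ of its vertices. These have degree $x+k-1$ in $G[S\cup Y]$, and by \eqref{swap} no vertex has larger degree. Then $D\setminus Y$ is good, which is impossible. So $P$ is independent.

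Starting from $F=\emptyset$, we add vertices of $S$ to $F$ one at a time. We also shrink $P$, by a factor of at most $2k$ per step, so that each vertex of $F$ is adjacent to all of $P$ or to none of it. Let $F^+$ be the set of vertices of the first kind. Every vertex of $P$ then has $q=x-|F^+|$ neighbours in $S\setminus F$. We stop when $|F^+|=2k$. As long as $|F|\le2k^2$, we have $|P|\ge2k$, no subset of $D\cup F$ is good, and one of the following steps applies.

\begin{enumerate}
\item[(a)] If $\Delta(G[S\setminus F])>q$, add to $F$ a vertex $u$ of maximum degree in $G[S\setminus F]$. Replace $P$ by the larger of $P\cap N(u)$ and $P\setminus N(u)$.
\item[(b)] Otherwise, take a maximal $A\subseteq P$ for which $H=G[(S\setminus F)\cup A]$ has maximum degree at most $q$. Fewer than $k$ vertices of $H$ have degree $q$, and in particular $|A|<k$. By maximality, every vertex of $P\setminus A$ is adjacent to a vertex of $S\setminus F$ with degree $q$ in $H$. One such vertex $u$ has at least $(|P|-k)/k\ge|P|/(2k)$ neighbours in $P$. Add $u$ to $F$ and replace $P$ by $P\cap N(u)$.
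\end{enumerate}

Step (b) enlarges $F^+$, so it occurs at most $2k$ times. At a step (a), the maximum degree of $G[S\setminus F]$ lies between $x-2k+2$ and $x$. Each of these values accounts for at most $k-1$ such steps, since fewer than $k$ vertices attain it. There are therefore at most $2k+(2k-1)(k-1)<2k^2$ steps, and the process does reach $|F^+|=2k$.

Let $u_1,\dots,u_{2k}$ be the vertices of $F^+$ in the order of their selection. In either step the chosen vertex has degree at least $q-k+1$ in $G[S\setminus F]$, and $q=x-i+1$ when $u_i$ is chosen. Thus removing $F^+$ from $G[S]$ destroys at least
\[
\sum_{i=1}^{2k}(x-i-k+2)=2k(x-2k)+3k
\]
edges. Putting $2k$ vertices of the final set $P$ in its place creates exactly $2k(x-2k)$ edges. This contradicts the choice of $D$.
\end{proof}

\begin{lemma}\label{sparse}
If $T$ is sufficiently large in terms of $k$ and $f_k(G)>T$, then at most $\sqrt T$ vertices of $G$ have degree greater than $\Delta(G)-T^{5/4}$.
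\end{lemma}

\begin{proof}
Take $D$ and $S$ as in Lemma~\ref{mult}, with $t=\lfloor\sqrt T\rfloor$. List $D$ as $v_1,\dots,v_t$ so that the numbers $h_i=d_S(v_i)-\Delta(G[S])\ge0$ are non-decreasing. Write $R=R(k)$.

\begin{claim}\label{growth}
If $h_i\ge2k$ and $i+R\le t$, then $h_{i+R}-h_i>\min\{h_i,T\}/(2b)$.
\end{claim}

\begin{proof}[Proof of Claim~\ref{growth}]
Suppose not, and choose a homogeneous $k$-set $Y\subseteq\{v_i,\dots,v_{i+R}\}$. Apply Lemma~\ref{balance} in $G[S\cup Y]$ to equate the degrees of $Y$, deleting at most $\min\{h_i,T\}/2$ vertices of $S$. The common degree is at least $\Delta(G[S])+h_i/2\ge\Delta(G[S])+k$, so it is the maximum degree. We have found a good set of size at most $t+T/2\le T$, a contradiction.
\end{proof}

Lemma~\ref{mult} gives $h_i\ge2k$ for $i>2km$. By the claim, $h_i$ reaches $T$ at some $i=O_k(\log T)$, and afterwards it gains at least $T/(2b)$ in every $R$ steps. Hence $h_t=\Omega_k(T^{3/2})$. Every $u\in S$ now satisfies
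\[
d_G(u)\le\Delta(G[S])+t\le\Delta(G)-h_t+t\le\Delta(G)-T^{5/4}.\qedhere
\]
\end{proof}

We can now describe the extremal problem that determines $c_k$. Let $\ell\ge2$ and $T\ge1$ be integers. A set $K$ of vertices of a graph $B$ is an \emph{$(\ell,T)$-core} if
\begin{enumerate}
\item[(i)] the degrees in $B$ of the vertices of $K$ differ by at most $\ell T$, and
\item[(ii)] whenever $X\subseteq V(B)$, $|X|\le T$ and $K\not\subseteq X$, the maximum of $d_{B-X}$ over $K\setminus X$ is attained by fewer than $k$ vertices of $K\setminus X$.
\end{enumerate}
Let $p_k(\ell)$ be the largest $p$ such that $(\ell,T)$-cores of size $p$ exist for infinitely many $T$. We have
\begin{equation}\label{finite}
1\le p_k(\ell)\le(2b\ell+1)R(k).
\end{equation}
Indeed, a single vertex is a core. A core of size $p>(2b\ell+1)R(k)$ contains $R(k)$ vertices whose degrees differ by at most $T/(2b)$, and among them a homogeneous $k$-set $Y$. Delete $K\setminus Y$ and apply Lemma~\ref{balance}. This takes at most $p+b(T/(2b)+p)$ deletions, which contradicts (ii) once $T$ is large.

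\begin{lemma}\label{upper}
For every $\ell\ge2$ we have $\displaystyle\limsup_{\Delta\to\infty}\frac{g(k,\Delta)^2}{\Delta}\le\frac{2p_k(\ell)}{\ell-1}$.
\end{lemma}

\begin{proof}
Write $p=p_k(\ell)$.

\begin{claim}\label{drop}
There is $T_0=T_0(k,\ell)$ such that, if $T\ge T_0$ is an integer and $f_k(G)>T$, then at most $p$ vertices of $G$ have degree greater than $\Delta(G)-(\ell-1)T$.
\end{claim}

\begin{proof}[Proof of Claim~\ref{drop}]
Suppose that $K$ consists of $p+1$ such vertices and that $T$ is large. Let $U\supseteq K$ be the set of vertices of degree greater than $\Delta(G)-T^{5/4}$, so that $|U|\le\sqrt T$ by Lemma~\ref{sparse}. Put $B=G-(U\setminus K)$ and $T'=T-\lfloor\sqrt T\rfloor$. The degrees of $K$ in $B$ differ by at most $(\ell-1)T+\sqrt T\le\ell T'$.

If $X\subseteq V(B)$ and $|X|\le T'$, then $B-X$ arises from $G$ by at most $T$ deletions. The vertices of $K\setminus X$ therefore have degree greater than $\Delta(G)-\ell T\ge\Delta(G)-T^{5/4}$ in $B-X$, which is more than any other vertex has. As $f_k(G)>T$, condition (ii) follows. So $K$ is an $(\ell,T')$-core of size $p+1$, and no such core exists for large $T'$.
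\end{proof}

Let $f_k(G)=M$. Put $G_0=G$, and obtain $G_{j+1}$ by deleting $p$ vertices of highest degree from $G_j$. Then $f_k(G_j)\ge M-jp$, so
\[
\Delta(G_j)-\Delta(G_{j+1})\ge(\ell-1)(M-jp-1)
\]
as long as $M-jp-1\ge\max\{T_0,p\}$. Summing over these $j$ gives
\[
\Delta(G)\ge\frac{(\ell-1)M^2}{2p}-O_{k,\ell}(M).\qedhere
\]
\end{proof}

For a matching lower bound we need cores at every scale $T$, lying in graphs of order $O(T)$. A core cannot simply be blown up, because it may owe property (ii) to divisibility or to the edges inside it. We use instead a theorem of Ginsburg and Spanier \cite{GS}. Here $\mathbb N=\{0,1,2,\dots\}$.

\begin{theorem}[\cite{GS}]\label{semilinear}
Every subset of $\mathbb N^d$ that is first-order definable in $(\mathbb N,+,\le)$ is a finite union of sets of the form $\{z_0+n_1z_1+\dots+n_rz_r:n_1,\dots,n_r\in\mathbb N\}$, where $z_0,\dots,z_r\in\mathbb N^d$.
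\end{theorem}

The cores obtained in this way take the place of the stars in the constructions of \cite{CLZ,GP}.

\begin{lemma}\label{lower}
For every $\ell\ge2$ we have $\displaystyle\liminf_{n\to\infty}\frac{f(k,n)^2}{n}\ge\frac{2p_k(\ell)}{\ell+1}$.
\end{lemma}

\begin{proof}
Again write $p=p_k(\ell)$.

\begin{claim}\label{scales}
There is an integer $\alpha\ge1$ such that, for every integer $\tau\ge1$, some graph on at most $\alpha\tau$ vertices has an $(\ell,T)$-core of size $p$ with $\tau\le T\le\tau+\alpha$.
\end{claim}

\begin{proof}[Proof of Claim~\ref{scales}]
Some fixed graph $H$ on $K=[p]$ is induced by an $(\ell,T)$-core for infinitely many $T$. For $F\subseteq K$, let $y_F$ count the vertices outside $K$ whose neighbourhood in $K$ is $F$. Whether $K$ is a core depends only on $H$, $y=(y_F)$ and $T$. Indeed, a deletion is described by a set $X_0\subseteq K$ and integers $0\le x_F\le y_F$. It has size $|X_0|+\sum_Fx_F$, and it leaves $v\in K\setminus X_0$ with degree
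\[
d_{H-X_0}(v)+\sum_{F\ni v}(y_F-x_F).
\]
With $H$, $k$ and $\ell$ fixed, (i) and (ii) thus form a first-order condition on $(y,T)$ in $(\mathbb N,+,\le)$. Since $T$ is unbounded on the set of solutions, Theorem~\ref{semilinear} shows that this set contains a progression $\{(y^0+jy^1,T^0+jT^1):j\in\mathbb N\}$ with $T^1>0$. The claim follows.
\end{proof}

Let $J$ be large. For $j\in[J]$, apply the claim with $\tau=jp$ to get an $(\ell,T_j)$-core $K_j$ in a graph $B_j$. Define
\[
a_0=\alpha pJ,\qquad T_0=0,\qquad a_j=a_{j-1}+\ell T_{j-1}+T_j\quad(j\in[J]).
\]
Adding a vertex adjacent to all of $K_j$ preserves (i) and (ii). Since $a_j\ge|B_j|$, we can add such vertices until the least degree in $K_j$ is exactly $a_j$. There are then at most $a_0+a_J$ vertices outside $K_j$, and we discard all edges between them.

Identify these outside vertices, for each $j$, with distinct vertices of one independent set $W$ of size $a_0+a_J$. Keep the sets $K_j$ disjoint, with no edges between them. The resulting graph $G$ has order
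\[
a_0+a_J+pJ=\tfrac12(\ell+1)pJ^2+O_{k,\ell}(J).
\]

We check that $f_k(G)\ge pJ$. Let $|X|<pJ$, and let $j$ be the largest index with $K_j\not\subseteq X$. Then $X$ has fewer than $jp\le T_j$ vertices in $K_j\cup W$. So in $G-X$ the vertices of $K_j\setminus X$ have degree greater than $a_j-T_j=a_{j-1}+\ell T_{j-1}$. This last number bounds all degrees in $K_1,\dots,K_{j-1}$, and also those in $W$, which are at most $pJ\le a_0$. Hence every vertex of maximum degree in $G-X$ lies in $K_j$, and by (ii) there are fewer than $k$ of them. As $|G-X|\ge k$, the set $X$ is not good. The lemma follows because $f(k,n)$ is non-decreasing in $n$.
\end{proof}

We turn to the two constructions. In the first, the vertices are divided into clusters, and any large set of vertices separates some of its own members unless it is spread over many clusters.

\begin{lemma}\label{clusters}
Let $k$ be large, $w=\lfloor k/(48\log k)\rfloor$ and $J\le k^3$. There is a graph $H$, made up of $J$ disjoint clusters of $w$ vertices each, with the following property. Let $Y$ be a set of $k$ vertices of an induced subgraph $H'$ of $H$, and suppose that vertices of $Y$ in the same cluster have the same degree in $H'$. Then $Y$ meets more than $k/2$ clusters.
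\end{lemma}

\begin{proof}
The clusters are the sets $\{i\}\times[w]$ for $i\in[J]$. For each unordered pair $i\ne j$, choose $\theta_{ij}\in[2w]$ uniformly and independently, and join $(i,x)$ to $(j,y)$ if $x+y>\theta_{ij}$. Each cluster is independent, and $N((i,x))\subseteq N((i,y))$ whenever $x\le y$.

A \emph{configuration} consists of a set $I\subseteq[J]$ of size $r\ge2$ and integers $1\le x_i\le y_i\le w$, for $i\in I$, such that $\sum_{i\in I}(y_i-x_i)\ge k/2$. It is \emph{cut} if
\begin{equation}\label{cut}
x_i+x_j\le\theta_{ij}<y_i+y_j
\end{equation}
for some distinct $i,j\in I$. For a given pair this has probability $(y_i-x_i+y_j-x_j)/(2w)$. So the configuration fails to be cut with probability at most
\[
\exp\Big(-\frac{r-1}{2w}\sum_{i\in I}(y_i-x_i)\Big)\le\exp\Big(-\frac{rk}{8w}\Big)\le k^{-6r}.
\]
There are at most $(Jw^2)^r\le k^{5r}$ configurations with $|I|=r$, and $\sum_{r\ge2}k^{-r}<1$. We may therefore fix the $\theta_{ij}$ so that every configuration is cut.

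Suppose that $Y$ meets $r\le k/2$ clusters; note that $r\ge2$ since $w<k$. In each of them, let $(i,x_i)$ and $(i,y_i)$ be the first and last vertices of $Y$. Then $\sum(y_i-x_i)\ge k-r\ge k/2$, so \eqref{cut} holds for some $i,j$. That is, $(i,x_i)\not\sim(j,x_j)$ and $(i,y_i)\sim(j,y_j)$. If $(i,y_i)\sim(j,x_j)$, then the neighbourhood of $(i,y_i)$ in $H'$ strictly contains that of $(i,x_i)$. If not, then the neighbourhood of $(j,y_j)$ in $H'$ strictly contains that of $(j,x_j)$. Both cases contradict the assumption on $Y$.
\end{proof}

In the second construction the vertices form layers, and equating degrees within a layer drives the layers further apart. For an integer $s\ge3$, put
\[
V_s=[s^2]\times[s],\qquad L_j=\{j\}\times[s],\qquad M_{j,a}=\{(j,a)\}\cup L_1\cup\dots\cup L_{j-1}.
\]
An independent set of a graph, labelled by $V_s$, is a \emph{$\lambda$-staircase} if
\begin{itemize}
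\item the neighbourhood in $V_s$ of every other vertex is $\emptyset$, $V_s$, some $L_j$ or some $M_{j,a}$, and
\item there are numbers $\gamma_j$ with $\gamma_{j+1}\ge\gamma_j+\lambda$ such that $(j,a)$ has degree $\gamma_j+\lambda a$.
\end{itemize}

\begin{lemma}\label{staircase}
Let $\lambda>0$ and let $V_s$ be a $\lambda$-staircase in $G$. If there are $13s$ vertices of $V_s\setminus X$ whose degrees in $G-X$ differ by at most $\lambda/2$, then $|X|\ge\lambda s^2/(50\log s)$.
\end{lemma}

\begin{proof}
Let $z$, $\beta_j$ and $x_{j,a}$ count the vertices of $X$ whose neighbourhood in $V_s$ is $V_s$, $L_j$ and $M_{j,a}$ respectively. Put $\mu_j=\sum_ax_{j,a}$. A surviving vertex $(j,a)$ has degree
\begin{equation}\label{newdeg}
\gamma_j+\lambda a-x_{j,a}-\beta_j-\sum_{j'>j}\mu_{j'}-z.
\end{equation}
Suppose that the $13s$ vertices lie in the layers with indices $j_1<\dots<j_r$, and that $s_i\in[s]$ of them lie in $L_{j_i}$.

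If $(j_i,a)$ and $(j_i,a')$ are two of them with $a>a'$, then \eqref{newdeg} gives
\[
x_{j_i,a}\ge\lambda(a-a')-\lambda/2\ge\lambda(a-a')/2.
\]
Taking $a'$ smallest and summing over $a$, we get $\mu_{j_i}\ge\frac\lambda2\binom{s_i}2$. Next we compare one of the vertices in $L_{j_i}$, where $i\ge2$, with one in $L_{j_1}$. By \eqref{newdeg},
\begin{equation}\label{layercost}
\beta_{j_i}+\mu_{j_i}\ge\gamma_{j_i}-\gamma_{j_1}+\sum_{l=2}^i\mu_{j_l}-\lambda s
\ge\lambda\Big(\frac15\sum_{l=2}^is_l^2-s\Big),
\end{equation}
where we used $\gamma_{j_i}-\gamma_{j_1}\ge\lambda(i-1)$ and $1+\frac12\binom{u}{2}\ge u^2/5$.

Let $i_0$ be the least index with $s_2+\dots+s_{i_0}\ge10s$. Then $s_1+\dots+s_{i_0}\le12s$, so $\sum_{l>i_0}s_l\ge s$. For $i>i_0$, the right side of \eqref{layercost} is at least $\frac\lambda{10}\sum_{l=2}^is_l^2$. Summing over these $i$ and applying the Cauchy--Schwarz inequality, we obtain
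\[
|X|\ge\frac\lambda{10}\sum_{l>i_0}(r-l+1)s_l^2
\ge\frac\lambda{10}\cdot\frac{\big(\sum_{l>i_0}s_l\big)^2}{\sum_{l>i_0}1/(r-l+1)}
\ge\frac{\lambda s^2}{10(1+\log r)}.
\]
Finally, $1+\log r\le1+\log(13s)\le5\log s$ for $s\ge3$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
We have $f(k,n)\le g(k,n)$. So, by Lemmas~\ref{upper} and~\ref{lower}, all limit points of $f(k,n)^2/n$ and of $g(k,\Delta)^2/\Delta$ lie between $2p_k(\ell)/(\ell+1)$ and $2p_k(\ell)/(\ell-1)$. By \eqref{finite}, the length of this interval tends to zero as $\ell\to\infty$. The two ratios therefore have a common limit $c_k^2$, and
\begin{equation}\label{sandwich}
0<\frac{2p_k(\ell)}{\ell+1}\le c_k^2\le\frac{2p_k(\ell)}{\ell-1}\qquad\text{for every }\ell\ge2.
\end{equation}

For the lower bound on $c_k$ we may now assume that $k$ is large. Let $s=\lfloor k/26\rfloor$ and let $\lambda$ be a sufficiently large integer. Form a bipartite graph $B_0$ from $V_s$ by adding $\lambda a$ vertices with neighbourhood $M_{j,a}$ for each $(j,a)$, and $\lambda j(\sigma+1)$ vertices with neighbourhood $L_j$ for each $j$, where $\sigma=\binom{s+1}2$. The degree of $(j,a)$ is
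\[
\lambda a+\lambda\sigma(s^2-j)+\lambda j(\sigma+1)=\lambda(\sigma s^2+j+a),
\]
so $V_s$ is a $\lambda$-staircase.

Let $H$ be given by Lemma~\ref{clusters} with $J=s^3$, and put $K=V(H)$. Obtain $B$ from $B_0$ by replacing each vertex of $V_s$ with its own cluster of $H$. Every vertex of the cluster inherits the neighbours of the replaced vertex, and $K$ induces $H$. We show that $K$ is an $(\ell,T)$-core, where
\[
\ell=\lceil120\log s\rceil,\qquad T=\Big\lfloor\frac{\lambda s^2}{60\log s}\Big\rfloor.
\]

The degrees in $K$ differ by at most $\lambda(s^2+s)+|K|\le\ell T$, which is (i). For (ii), suppose that $k$ vertices of $K\setminus X$ have the same degree in $B-X$. Two of them in one cluster have the same neighbours outside $K$, and so they have the same degree in $H-X$. By Lemma~\ref{clusters}, the $k$ vertices meet more than $k/2\ge13s$ clusters. The corresponding vertices of $V_s$ have degrees in $B_0-(X\setminus K)$ differing by at most $|K|\le\lambda/2$. Lemma~\ref{staircase} now gives $|X|>T$, as required.

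Letting $\lambda\to\infty$, we find that $p_k(\ell)\ge s^3\lfloor k/(48\log k)\rfloor$. By \eqref{sandwich}, $c_k^2=\Omega(k^4/\log^2k)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{rho}]
Apply Lemma~\ref{clusters} with $J=\lfloor k/2\rfloor$. No set meets more than $k/2$ clusters, so no induced subgraph of $H$ has $k$ vertices of equal degree. For large $k$ we have $|H|=Jw\ge k^2/(100\log k)$.
\end{proof}

In Theorem~\ref{Ck} the repeated degree may have any value, so the auxiliary vertices must also be prevented from sharing a degree. We achieve this by making every vertex part of a staircase.

\begin{proof}[Proof of Theorem~\ref{Ck}]
Let $s=\lfloor k/130\rfloor\ge3$. We first choose a list $(F_1,F_1'),\dots,(F_q,F_q')$ of pairs of subsets of $V_s$. Given such a list, put
\[
\phi(v)=\sum_{i=1}^q\big(|F_i'|\,1_{v\in F_i}+|F_i|\,1_{v\in F_i'}\big)\qquad(v\in V_s).
\]
Begin with $a$ copies of $(M_{j,a},L_j)$ for every $(j,a)\in V_s$. Then $\phi((j,a))=\gamma_j+sa$, where $\gamma_j$ depends only on $j$. Let $\Gamma$ be the largest of these $\gamma_j$. Appending $(L_j,L_j)$ to the list raises $\gamma_j$ by $2s$ and changes nothing else. By appending such pairs we can arrange that
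\[
\Gamma+3sj\le\gamma_j<\Gamma+3sj+2s\qquad\text{for every }j.
\]
Now $\gamma_{j+1}\ge\gamma_j+s$, and $\Gamma<\phi(v)\le\Gamma+4s^3$ for all $v$.

Take $N>\max\{2q,k\}$ and disjoint copies $A_1,\dots,A_N,A_1',\dots,A_N'$ of $V_s$. For all $u\in[N]$ and $i\in[q]$, join the copy of $F_i$ in $A_u$ completely to the copy of $F_i'$ in $A_{u+i}$, with subscripts of $A$ taken modulo $N$. Do the same for the sets $A_u'$. Finally, for $u,v\in[N]$, join $A_u$ completely to $A_v'$ whenever $u+v>N$. Call the resulting graph $G$.

Since $N>2q$, any two copies of $V_s$ are linked by at most one of these complete bipartite graphs. The vertex labelled $(j,a)$ in $A_u$ or $A_u'$ has degree $us^3+\gamma_j+sa$. Hence each of the $2N$ copies is an $s$-staircase in $G$.

Let $|X|<s^3/(50\log s)$. In $G-X$, the degrees in $A_u\cup A_u'$ lie in the interval
\[
\big(\Gamma+(u-1)s^3,\ \Gamma+(u+4)s^3\big].
\]
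A given degree therefore occurs in at most ten of the staircases. By Lemma~\ref{staircase} with $\lambda=s$, it occurs fewer than $13s$ times in each of them. So $rep(G-X)<130s\le k$. As $|G|\ge k+s^3$, we conclude that $C(k)\ge s^3/(50\log s)$.
\end{proof}

\section{Remarks}

The first-order theory of $(\mathbb N,+,\le)$ is decidable, by Presburger's theorem. Together with \eqref{finite} and the description of cores in Claim~\ref{scales}, this means that $p_k(\ell)$ can be computed from $k$ and $\ell$. Thus \eqref{sandwich} determines $c_k$ to any prescribed accuracy, although not by a practical algorithm.

The only value we know is $c_2=\sqrt2$, from \cite{CLZ}. For $k=3$, take $\ell$ disjoint paths on four vertices and join the $i$th path completely to $i(T+3)$ new vertices. After at most $T$ deletions, vertices on different paths still have different degrees, and no induced subgraph of one path has three equal degrees. So the paths form an $(\ell,T)$-core for large $T$. It follows that $p_3(\ell)\ge4\ell$ and $c_3\ge2\sqrt2$.

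We have not determined the order of growth of $c_k$. The upper bound that follows from \eqref{finite} and \eqref{sandwich} is $c_k^2\le4bR(k)=k^{O(k)}$, and we made no attempt to optimise it. It would be interesting to decide whether the three constructions have the right exponents, that is, whether
\[
c_k=k^{2+o(1)},\qquad \rho(k)=k^{2+o(1)}\qquad\text{and}\qquad C(k)=k^{3+o(1)}.
\]

\end{document}
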